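\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pe}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}

\title{Elementary Proofs of the Derandomized Graph Product Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinur, Harsha, Srinivasan and Varma [STACS 2015] used the low degree long code to construct a small subgraph of $K_3^{\otimes R}$ that retains two properties of the full product: (1) independent sets of nearly maximum size are close to dictators, and (2) two large sets with few edges between them share an influential coordinate. We give short, self-contained proofs of both theorems.

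The first follows from a third moment computation, which works for every value of the degree parameter.

The second, a ``majority is stablest'' type of result, was derived from a theorem of Dinur and Shinkar using a pseudorandom generator for Lipschitz functions of polynomials and the optimal testing of Reed--Muller codes. We prove it directly, with the same asymptotic parameters, by following the polynomial $a^3b^2$ along a pair of martingales. The proof uses none of those three results, no invariance principle and no Gaussian analysis.
\end{abstract}

\section{Introduction}

The low degree long code of Barak et al.~\cite{BGHMRS} replaces the space of all functions on $\F^r$ by the much smaller space of low degree polynomials. Dinur, Harsha, Srinivasan and Varma~\cite{DHSV} showed that two theorems about powers of the triangle survive this replacement. Their method is to lift functions from the small space to the full product and use what is known there. In this paper we work in the small space throughout. This removes both the cost of lifting and the need for the product theorems. Beyond linear algebra and the inequalities of Parseval, H\"older and Jensen, everything we use is proved below.

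\subsection{Derandomized graph products}

The graph $K_3^{\otimes R}$ has vertex set $\F_3^R$, and two vertices are adjacent when they differ in every coordinate. Alon, Dinur, Friedgut and Sudakov~\cite{ADFS} proved that its largest independent sets are obtained by fixing one coordinate, and that this characterization is stable.

Let $R=3^r$ and view the vertices as functions $\F_3^r\to\F_3$. Write $\Pe_d$ for the space of functions given by polynomials of degree at most $d$. The graph $\mathcal G$ of~\cite{DHSV} has vertex set $\Pe_{2d}$. A random edge $(f,f')$ is given by
\begin{equation}\label{eq:edge}
f'=f+a(p^2+1),\qquad f\in\Pe_{2d},\quad p\in\Pe_d,\quad a\in\{1,2\}\quad\text{uniform and independent.}
\end{equation}
Since $p^2+1$ has no zeros, $\mathcal G$ is a subgraph of $K_3^{\otimes R}$. A \emph{dictator} is a set of the form $\{f\in\Pe_{2d}:f(x)=b\}$. The following is \cite[Theorem 1.2]{DHSV}, where it is proved for a sufficiently large constant $d$.

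\begin{theorem}\label{thm:indep}
Let $d\ge1$ and let $A$ be an independent set in $\mathcal G$.
\begin{enumerate}
\item The density of $A$ is at most $1/3$.
\item The density equals $1/3$ if and only if $A$ is a dictator.
\item If the density is at least $1/3-\varepsilon$, then $A$ differs from some dictator on an $O(\varepsilon)$ fraction of the vertices. The implied constant is absolute.
\end{enumerate}
\end{theorem}

As in~\cite{ADFS,DHSV}, we first show that almost all the Fourier weight is on the first level, and then prove a statement of Friedgut--Kalai--Naor type~\cite{FKN}. Both steps become short once $A$ is encoded by a function $\Phi$ whose values are $0$ and the cube roots of unity. The first then needs only the description of certain quadratic forms of rank one. The second follows from the identity $\Phi^2=\overline\Phi$.

\subsection{Derandomized ``majority is stablest'' result}

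Dinur, Mossel and Regev~\cite{DMR} proved that two large subsets of $K_3^{\otimes R}$ with few edges between them have a common influential coordinate. Dinur and Shinkar~\cite{DS} made the bounds polynomial. Both proofs rest on the invariance principle~\cite{MOO}. The analogue for $\mathcal G$ is \cite[Theorem 1.4]{DHSV}, which we prove in the following explicit form. Influences are defined in Section~\ref{sec:fourier}.

\begin{theorem}\label{thm:mis}
Let $0<\mu<1$ and put
\[
t=\lceil\log_3(100/\mu^6)\rceil,\qquad k=4t,\qquad \delta=3^{-30t}.
\]
Let $d\ge60t$ and let $r$ be arbitrary. Suppose that $A,B:\Pe_{2d}\to[0,1]$ satisfy
\[
\E A>\mu,\qquad \E B>\mu,\qquad \E[A(f)B(f')]\le\delta,
\]
where $(f,f')$ is the random edge~\eqref{eq:edge}. Then some $x\in\F_3^r$ has $\Inf_x^{\le k}(A)\ge\delta$ and $\Inf_x^{\le k}(B)\ge\delta$.
\end{theorem}

For $\mu\le1/2$ this gives $\delta=\mu^{O(1)}$ and $k,d=O(\log1/\mu)$, as in~\cite{DHSV}. Larger $\mu$ are covered by the case $\mu=1/2$. We have not optimized the constants.

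The proof in~\cite{DHSV} combines the theorem of Dinur and Shinkar with three further tools: a ternary extension of the Kane--Meka generator~\cite{KM}, the Reed--Muller test of Haramaty, Shpilka and Sudan~\cite{HSS}, and the bound of Guruswami et al.~\cite{GHHSV} on squares of random polynomials. Our proof has three steps. Let $T$ be the operator that averages over the step $p^2+1$.
\begin{enumerate}
\item The function $TB$ is close to a function of low Fourier degree, and it is small on $A$. We replace $A$ by a Lipschitz cutoff of that function. The cutoff nearly contains $A$, still has few edges to $B$, and is barely affected by coordinates that are not influential for $B$.
\item We hash $\F_3^r$ into buckets, and add an independent constant to $p$ on each bucket that avoids the influential coordinates of $B$. This expresses a random edge of $\mathcal G$ as a mixture of product distributions, with nine symbols per bucket.
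\item We reveal the buckets one at a time. If $a$ and $b$ are the conditional means of the two functions, then $a^3b^2$ does not decrease on average, apart from a small error. It starts at $\mu^{O(1)}$ and ends below the edge density.
\end{enumerate}

Several of the ingredients have precedents. De, Mossel and Neeman~\cite{DMN} replaced the invariance principle on the cube by an induction on coordinates with a two-variable potential, and step 3 follows their scheme. Their potential is a Gaussian quadrant probability. Ours comes from reverse hypercontractivity~\cite{Borell,MORSS}, written with integer powers as in Kauers, O'Donnell, Tan and Zhou~\cite{KOTZ}. Hashing into buckets goes back to the generator of Meka and Zuckerman~\cite{MZ} and its use for Reed--Muller codes in~\cite{BGHMRS}. Thresholding a noised function is a familiar device; see for example~\cite{Lifshitz}.

We also need a weak form of the bound of~\cite{GHHSV} (see also~\cite{DG,HS}), which we prove without any testing theorem in Lemma~\ref{lem:rank}. The first half of that proof is in the spirit of flat extensions of moment matrices~\cite{CF}. The second half is a ternary version of a minimal monomial argument of Guruswami, Ren and Tang~\cite{GRT}, with a monomial order as in~\cite{HS}.

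\subsubsection{Application to graph coloring}

The reduction from Unique Games to coloring in \cite[Appendix A]{DHSV} uses only the statement of Theorem~\ref{thm:mis}. It is therefore unaffected, and we do not repeat it. We do not address the question, raised in~\cite{DHSV}, of whether $d=O(\log\log1/\mu)$ suffices.

\section{Preliminaries}

\subsection{Low degree polynomials}

For $\alpha,f:\F_3^r\to\F_3$, let $\langle\alpha,f\rangle=\sum_x\alpha(x)f(x)$ and let $|\alpha|$ be the size of the support of $\alpha$. We write $e_x$ for the indicator of the point $x$, and $\omega=e^{2\pi i/3}$. Throughout, $d\ge1$.

\begin{lemma}\label{lem:indep}
The values of a uniform $f\in\Pe_{2d}$ are uniform and $\max(2d+1,4)$-wise independent.
\end{lemma}

\begin{proof}
It suffices to find a polynomial in $\Pe_{2d}$ that is nonzero at a given point $x$ and vanishes at $\max(2d,3)$ other given points. For $2d$ other points, multiply one affine function for each. Now let $y,z,w$ be three other points. A line has only three points, so $x$ is not on both of the lines $yz$ and $yw$. Hence one affine function handles two of the points, and degree $2$ suffices.
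\end{proof}

To each $\alpha$ we attach the symmetric bilinear form
\[
Q_\alpha(p,q)=\langle\alpha,pq\rangle,\qquad p,q\in\Pe_d.
\]
The map $\alpha\mapsto Q_\alpha$ is linear, and $\rank Q_\alpha\le|\alpha|$. The next lemma is a converse. It is needed only for Theorem~\ref{thm:mis}.

\begin{lemma}\label{lem:rank}
Let $k\ge1$ and $d\ge10k$. If $\rank Q_\alpha\le k$, then there is a $\beta$ with $|\beta|\le k$ such that $\langle\alpha,f\rangle=\langle\beta,f\rangle$ for all $f\in\Pe_{2d}$.
\end{lemma}

\begin{proof}
\emph{Finding $\beta$.} For $S\subseteq[r]$ and $y\in\F_3^S$, put $\alpha_S(y)=\sum_{x:\,x|_S=y}\alpha(x)$. Call $S$ \emph{small} if $|S|\le5k$. For small $S$, the indicators of the sets $\{x:x|_S=y\}$ lie in $\Pe_d$. The matrix of $Q_\alpha$ on them is diagonal with entries $\alpha_S(y)$, so $|\alpha_S|\le k$.

Choose a small $S$ that maximizes $|\alpha_S|$. The at most $k$ strings in $\supp\alpha_S$ can be told apart using at most $k$ coordinates. Dropping the other coordinates does not change $|\alpha_S|$, so we may assume $|S|\le k$.

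Let $S'\supseteq S$ be small. Every $y\in\supp\alpha_S$ has an extension in $\supp\alpha_{S'}$. By maximality this extension is unique, and these extensions make up all of $\supp\alpha_{S'}$. In particular the extension has value $\alpha_S(y)$. Uniqueness also shows that, for $i\in S'$, the extension of $y$ to $S'$ extends its extension to $S\cup\{i\}$. So there is a single point $y^*\in\F_3^r$ whose restrictions give all the extensions of $y$. Put
\[
\beta=\sum_{y\in\supp\alpha_S}\alpha_S(y)\,e_{y^*},\qquad \gamma=\alpha-\beta.
\]
Then $|\beta|\le k$, and $\gamma_{S'}=0$ for every small $S'\supseteq S$. Thus $\gamma$ is orthogonal to every monomial of degree at most $4k$. Moreover $\rank Q_\gamma\le2k$.

\emph{Higher degrees.} Suppose that $\langle\gamma,m\rangle\ne0$ for some monomial $m$ in $\F_3[X_1,\dots,X_r]$ of degree $n\le2d$. Take the least such $m$ in the graded lexicographic order. Then $n>4k$. No variable occurs three times in $m$, because $X_i^3$ and $X_i$ are the same function.

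List the $n$ factors of $m$ in order of their indices. The products of $\lfloor n/2\rfloor\ge2$ consecutive factors are distinct, since the sum of the indices strictly increases as the window moves. This gives more than $2k$ divisors $u_1<u_2<\cdots$ of $m$, with $u_i$ and $m/u_i$ of degree at most $d$. For $i<j$ we have $u_i\cdot(m/u_j)<m$. So the matrix $\big(Q_\gamma(u_i,m/u_j)\big)_{i,j}$ is triangular, with nonzero diagonal entries $\langle\gamma,m\rangle$. This contradicts $\rank Q_\gamma\le2k$.
\end{proof}

\subsection{Fourier analysis on the space of low degree polynomials}\label{sec:fourier}

The characters of $\Pe_{2d}$ are the functions $\chi_\alpha(f)=\omega^{\langle\alpha,f\rangle}$. Let $\Lambda$ contain one $\alpha$ of minimum support for each character. Every $A:\Pe_{2d}\to\mathbb C$ has an orthonormal expansion $A=\sum_{\alpha\in\Lambda}\widehat A(\alpha)\chi_\alpha$. Norms and inner products of such functions are taken with respect to the uniform measure. By Lemma~\ref{lem:indep}, distinct $\alpha$ with $|\alpha|\le d$ give distinct characters, so all of them belong to $\Lambda$.

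\begin{definition}[Influence]
For $k\le d$ and $x\in\F_3^r$, let
\[
\Inf_x^{\le k}(A)=\sum_{|\alpha|\le k,\ \alpha(x)\ne0}|\widehat A(\alpha)|^2.
\]
\end{definition}

Note that $\sum_x\Inf_x^{\le k}(A)\le k\|A\|_2^2$. Define
\[
TA(f)=\E_{p\in\Pe_d}A(f+p^2+1).
\]
Then $T\chi_\alpha=\lambda(\alpha)\chi_\alpha$, where $\lambda(\alpha)=\E_p\chi_\alpha(p^2+1)$. We bound these eigenvalues by the standard estimate for Gauss sums.

\begin{lemma}\label{lem:gauss}
Let $Q$ be a symmetric bilinear form of rank $s$ on a finite vector space over $\F_3$, and let $\ell$ be an affine function. Then $|\E_p\omega^{Q(p,p)+\ell(p)}|\le3^{-s/2}$.
\end{lemma}

\begin{proof}
We may take $\ell$ to be linear. The square of the left side equals $\E_q\big[\omega^{Q(q,q)+\ell(q)}\E_p\omega^{2Q(p,q)}\big]$. The inner average vanishes unless $q$ is in the kernel of $Q$, which has probability $3^{-s}$.
\end{proof}

Lemmas~\ref{lem:rank} and~\ref{lem:gauss} together give the following.

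\begin{corollary}\label{cor:high}
Let $d\ge10k$ and let $\alpha\in\Lambda$ have $|\alpha|>k$. Then $|\E_p\chi_\alpha(p^2)\,\omega^{\ell(p)}|\le3^{-k/2}$ for every affine function $\ell$ on $\Pe_d$. In particular, $|\lambda(\alpha)|\le3^{-k/2}$.
\end{corollary}

Finally we need Bonami's inequality~\cite{Bonami}. We include the usual induction.

\begin{lemma}\label{lem:bonami}
Let $4k\le\max(2d+1,4)$ and $D=\sum_{|\alpha|\le k}\widehat D(\alpha)\chi_\alpha$. Then $\|D\|_4^2\le5^k\|D\|_2^2$.
\end{lemma}

\begin{proof}
Each term in the expansion of $|D|^4$ involves at most $4k$ values of $f$. By Lemma~\ref{lem:indep}, we may therefore assume that all the values of $f$ are independent. We show that $\|D\|_4^2\le\sum_\alpha5^{|\alpha|}|\widehat D(\alpha)|^2$ by induction on the number of values.

Write $D=D_0+\omega^{f(x)}D_1+\omega^{2f(x)}D_2$, where the $D_i$ do not depend on $f(x)$. Put $n_i=\|D_i\|_4$ and $s=n_1^2+n_2^2$. Group the terms of $D^2$ by the power of $\omega^{f(x)}$, and use $\|D_iD_j\|_2\le n_in_j$. This gives
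\begin{align*}
\|D\|_4^4&\le(n_0^2+2n_1n_2)^2+(2n_0n_1+n_2^2)^2+(2n_0n_2+n_1^2)^2\\
&\le(n_0^2+s)^2+8n_0^2s+2s^2\ \le\ (n_0^2+5s)^2.
\end{align*}
Now apply the induction hypothesis to $D_0$, $D_1$ and $D_2$.
\end{proof}

\section{\texorpdfstring{Derandomized $K_3^{\otimes R}$}{Derandomized powers of the triangle}}

Write $\chi_x(f)=\omega^{f(x)}$. Theorem~\ref{thm:indep} will follow from this stability lemma.

\begin{lemma}\label{lem:fkn}
Let $\Phi:\Pe_{2d}\to\{0,1,\omega,\omega^2\}$. Write $\Phi=L+\Psi$, where $L=\sum_xc_x\chi_x$ and $\Psi$ is orthogonal to every $\chi_x$. If $x$ maximizes $|c_x|$, then $\|\Phi-c_x\chi_x\|_2\le29\|\Psi\|_2$.
\end{lemma}

\begin{proof}
Put $L_0=L-c_x\chi_x$ and $s=\|L_0\|_2$. Since $\overline\Phi=\Phi^2$,
\[
s^2=\E[\overline\Phi L_0]=\E[\Phi^2L_0]=\E[L^2L_0]+\E[\Psi(\Phi+L)L_0].
\]
By $3$-wise independence, $\E[L^2L_0]=\sum_{y\ne x}c_y^3$. For $y\ne x$ we have $2|c_y|^2\le|c_x|^2+|c_y|^2\le1$, so this sum has modulus at most $s^2/\sqrt2$. By H\"older's inequality and Lemma~\ref{lem:bonami}, the last term has modulus at most
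\[
\|\Psi\|_2\,\|\Phi+L\|_4\,\|L_0\|_4\le(1+\sqrt5)\sqrt5\,s\|\Psi\|_2\le8s\|\Psi\|_2.
\]
Hence $s\le28\|\Psi\|_2$, and $\Phi-c_x\chi_x=L_0+\Psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:indep}}

\begin{proof}[Proof of part 1]
Taking $p=0$ shows that the sets $\{f,f+1,f+2\}$ are triangles. They partition the vertices, and $A$ meets each at most once.
\end{proof}

\begin{proof}[Proof of parts 2 and 3]
Dictators are independent sets of density $1/3$. Let $A$ have density $(1-\eta)/3$. We show that it differs from a dictator on an $O(\eta)$ fraction of the vertices, which proves both parts.

Set $\Phi(f)=\omega^c$ if $f-c\in A$ for some $c\in\F_3$, and $\Phi(f)=0$ otherwise. Then
\[
A=\Phi^{-1}(1),\qquad \|\Phi\|_2^2=1-\eta,\qquad \Phi(f+1)=\omega\Phi(f).
\]
With probability at least $1-2\eta$, both $\Phi(f)$ and $\Phi(f+p^2+1)$ are nonzero. When this happens they are different cube roots of unity, because $A$ is independent. Therefore
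\begin{equation}\label{eq:hoffman}
\sum_{\alpha\in\Lambda}|\widehat\Phi(\alpha)|^2\operatorname{Re}\lambda(\alpha)=\operatorname{Re}\,\langle T\Phi,\Phi\rangle\le-\tfrac12+\eta.
\end{equation}

Suppose $\widehat\Phi(\alpha)\ne0$. Since $\Phi(f+1)=\omega\Phi(f)$, we have $Q_\alpha(1,1)=\langle\alpha,1\rangle=1$. There are two cases.
\begin{itemize}
\item If $\rank Q_\alpha\ge2$, then $|\lambda(\alpha)|\le1/3$ by Lemma~\ref{lem:gauss}.
\item If $\rank Q_\alpha=1$, then its $2\times2$ minors vanish, so $\langle\alpha,pq\rangle=\langle\alpha,p\rangle\langle\alpha,q\rangle$ for all $p,q\in\Pe_d$. Define the point $x$ by $x_i=\langle\alpha,X_i\rangle$. Splitting monomials in half and using induction on the degree, we get $\langle\alpha,m\rangle=m(x)$ for every monomial $m$ of degree at most $2d$. So $\chi_\alpha=\chi_x$, and $\lambda(\alpha)=(\omega+2\omega^2)/3$ has real part $-1/2$.
\end{itemize}
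In the notation of Lemma~\ref{lem:fkn}, the left side of~\eqref{eq:hoffman} is thus at least
\[
-\tfrac12\|L\|_2^2-\tfrac13\|\Psi\|_2^2=-\tfrac12(1-\eta)+\tfrac16\|\Psi\|_2^2.
\]
Hence $\|\Psi\|_2^2\le3\eta$, and the lemma gives an $x$ with $\E|\Phi\overline{\chi_x}-c_x|^2=O(\eta)$.

The function $\Phi\overline{\chi_x}$ takes values in $\{0,1,\omega,\omega^2\}$. Let $v$ be the element of this set nearest to $c_x$. The other three are at distance at least $1/2$ from $c_x$, so $\Pr[\Phi\ne v\chi_x]=O(\eta)$. If $v=\omega^{-b}$, then $A$ differs from the dictator $\{f:f(x)=b\}$ on an $O(\eta)$ fraction of the vertices. If $v=0$, then $1-\eta=O(\eta)$. In that case $\eta$ is at least an absolute constant, and any dictator will do.
\end{proof}

\section{Derandomized Majority is Stablest}

In this section $\mu,t,k,\delta,d,A,B$ are as in Theorem~\ref{thm:mis}. Put $\sigma=3^{-t}$. We will use
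\[
\sigma\le\mu^6/100,\qquad \delta=\sigma^{30},\qquad 3^{-k/2}=\sigma^2,\qquad k\le\sigma^{-1},\qquad 25^k\le\sigma^{-12}.
\]
Keeping only the edges with $a=1$ in~\eqref{eq:edge} gives $\langle A,TB\rangle\le2\delta$. Let
\[
I_x=\Inf_x^{\le k}(B),\qquad J=\{x:I_x\ge\sigma^{25}\}.
\]
Since $\sum_xI_x\le k$, we have $|J|\le\sigma^{-26}$. We will compare $T$ with an operator that also randomizes the coordinates outside $J$.

\begin{definition}\label{def:U}
Let $h:\F_3^r\to\F_3^{30t}$ be a uniformly random linear map, and call its fibers \emph{buckets}. Two distinct points share a bucket with probability $\sigma^{30}$. Let $H_1,\dots,H_n$ be the buckets that are disjoint from $J$, and let $\one_j$ be the indicator of $H_j$. It has degree at most $60t\le d$. For $p\in\Pe_d$ and $z=(u_j,v_j)_{j\le n}\in(\F_3^2)^n$, put
\[
\xi_z=\sum_{j=1}^n(u_jp+v_j)\one_j\ \in\ \Pe_{2d}.
\]
With $p$ and $z$ uniform, define
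\[
UB(f)=\E_{h,p,z}B(f+p^2+1+\xi_z).
\]
\end{definition}

In the absence of a common influential coordinate, $A$ and $B$ are nearly independent under $U$.

\begin{lemma}\label{lem:mix}
If $\Inf_x^{\le k}(A)<\delta$ for all $x\in J$, then $\langle A,UB\rangle\ge\mu^2-2\sigma^2$.
\end{lemma}

\begin{proof}
We have $\langle A,UB\rangle=\sum_{\alpha\in\Lambda}\nu(\alpha)\overline{\widehat A(\alpha)}\widehat B(\alpha)$, where $\nu(\alpha)=\E\chi_\alpha(p^2+1+\xi_z)$. The term $\alpha=0$ exceeds $\mu^2$. The other terms are of three kinds.
\begin{itemize}
\item $|\alpha|>k$. For fixed $h$ and $z$, the function $\xi_z$ is affine in $p$. So $|\nu(\alpha)|\le\sigma^2$ by Corollary~\ref{cor:high}.
\item $|\alpha|\le k$ and $\alpha(x)\ne0$ for some $x\notin J$. Except with probability $(k+|J|)\sigma^{30}\le\sigma^2$, the bucket of $x$ contains no other point of $J\cup\supp\alpha$. It is then some $H_j$ with $\langle\alpha,\one_j\rangle\ne0$, and the average over $v_j$ is zero. So again $|\nu(\alpha)|\le\sigma^2$.
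\item $0<|\alpha|\le k$ and $\supp\alpha\subseteq J$. The sum of $|\widehat A(\alpha)|^2$ over these $\alpha$ is at most $|J|\delta\le\sigma^4$.
\end{itemize}
By Cauchy--Schwarz and $\|A\|_2,\|B\|_2\le1$, the first two kinds together contribute at most $\sigma^2$ in absolute value, and so does the third.
\end{proof}

Next we replace $A$ by a function whose sensitivity is controlled by the influences of $B$.

\begin{lemma}\label{lem:cutoff}
There is a function $A':\Pe_{2d}\to[0,1]$ with $\E[A(1-A')]\le2\sigma$ and $\langle A',TB\rangle\le2\sigma$ such that, whenever $\zeta\in\Pe_{2d}$ is supported in a set $H$,
\begin{equation}\label{eq:smooth}
\E_f\big(A'(f)-A'(f+\zeta)\big)^4\le9\sigma^{-16}\Big(\sum_{x\in H}I_x\Big)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $P=\sum_{|\alpha|\le k}\lambda(\alpha)\widehat B(\alpha)\chi_\alpha$. This function is real, since the terms for $\alpha$ and $-\alpha$ are conjugate. By Corollary~\ref{cor:high}, $\|TB-P\|_2\le\sigma^2$. Let $\varphi$ equal $1$ on $(-\infty,0]$, equal $0$ on $[\sigma,\infty)$, and be linear in between. Put $A'=\varphi(P)$.

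Since $1-\varphi(s)\le|s|/\sigma$ and $TB\ge0$,
\[
\E[A(1-A')]\le\sigma^{-1}\E[A|P|]\le\sigma^{-1}\big(\langle A,TB\rangle+\sigma^2\big)\le2\sigma.
\]
Since $s\varphi(s)\le\sigma$, we also have $\langle A',TB\rangle\le\E[P\varphi(P)]+\sigma^2\le2\sigma$.

Finally let $D(f)=P(f)-P(f+\zeta)$. Its Fourier coefficients are $(1-\chi_\alpha(\zeta))\lambda(\alpha)\widehat B(\alpha)$ for $|\alpha|\le k$, and they vanish unless $\supp\alpha$ meets $H$. As $|1-\omega|^2=3$, we get $\|D\|_2^2\le3\sum_{x\in H}I_x$. Lemma~\ref{lem:bonami} gives $\|D\|_4^4\le\sigma^{-12}\|D\|_2^4$. Because $\varphi$ is $\sigma^{-1}$-Lipschitz, \eqref{eq:smooth} follows.
\end{proof}

The remaining ingredient is the comparison of $U$ with $T$.

\begin{lemma}\label{lem:key}
If $A':\Pe_{2d}\to[0,1]$ satisfies~\eqref{eq:smooth}, then $\langle A',UB\rangle^3\le\langle A',TB\rangle+6\sigma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
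Every $x\in J$ has $\Inf_x^{\le k}(B)\ge\delta$. So if the theorem fails, the hypothesis of Lemma~\ref{lem:mix} holds. Take $A'$ from Lemma~\ref{lem:cutoff}. Since $A-A'\le A(1-A')$ and $0\le UB\le1$,
\[
\langle A',UB\rangle\ge\langle A,UB\rangle-\E[A(1-A')]\ge\mu^2-3\sigma\ge\mu^2/2.
\]
Lemma~\ref{lem:key} now gives $\mu^6/8\le8\sigma$, which contradicts $\sigma\le\mu^6/100$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

We first prove an inequality on a product space. Let $z\in(\F_3^2)^n$ and $w\in\F_3^n$ be uniform and independent, and define $z'$ by
\[
z'_j=z_j+(2w_j,w_j^2).
\]
Let $z^{(j)}$ be $z$ with its $j$th coordinate resampled independently.

\begin{lemma}\label{lem:product}
For all $F,G:(\F_3^2)^n\to[0,1]$,
\[
(\E F)^3(\E G)^2\le\E[F(z)G(z')]+5\sigma+18\sigma^{-3}\sum_{j=1}^n\E\big(F(z)-F(z^{(j)})\big)^4.
\]
\end{lemma}

\begin{proof}
A nontrivial character of $\F_3^2$ takes the value $\omega^{2c_1w_j+c_2w_j^2}$ at $(2w_j,w_j^2)$, for some $(c_1,c_2)\ne0$. Its mean is zero if $c_2=0$, and otherwise has modulus at most $1/\sqrt3$ by Lemma~\ref{lem:gauss}. So real functions $X,Y$ on $\F_3^2$ with mean zero satisfy
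\begin{equation}\label{eq:corr}
\big|\E[X(z_j)Y(z'_j)]\big|\le\|X\|_2\|Y\|_2/\sqrt3.
\end{equation}

Consider the martingales
\[
a_j=\E[F(z)\mid z_1,\dots,z_j],\qquad b_j=\E[G(z')\mid z'_1,\dots,z'_j],
\]
with increments $X_j=a_j-a_{j-1}$ and $Y_j=b_j-b_{j-1}$. Condition on the pairs $(z_i,z'_i)$ with $i<j$. Then $a=a_{j-1}$ and $b=b_{j-1}$ are constants, while $X=X_j$ and $Y=Y_j$ are functions of mean zero of $z_j$ and $z'_j$ respectively. Expand
\[
(a+X)^3(b+Y)^2=a^3b^2+(3a^2b^2X+2a^3bY)+a(3b^2X^2+6abXY+a^2Y^2)+W,
\]
where
\[
W=b^2X^3+6abX^2Y+3a^2XY^2+2bX^3Y+3aX^2Y^2+X^3Y^2.
\]
The linear part has mean zero. By~\eqref{eq:corr}, the quadratic part has mean at least
\[
a\big(\sqrt3\,b\|X\|_2-a\|Y\|_2\big)^2\ge0.
\]
For the remainder, use $a,b,|X|,|Y|\le1$ and $|X|\le\sigma+\sigma^{-3}X^4$ to get
\[
|W|\le|X|\big(4X^2+6|XY|+6Y^2\big)\le9|X|(X^2+Y^2)\le9\sigma(X^2+Y^2)+18\sigma^{-3}X^4.
\]
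Removing the conditioning and summing over $j$,
\[
a_0^3b_0^2\le\E[a_n^3b_n^2]+9\sigma\sum_j\E[X_j^2+Y_j^2]+18\sigma^{-3}\sum_j\E X_j^4.
\]
Here $a_0=\E F$, $b_0=\E G$ and $a_n^3b_n^2\le F(z)G(z')$. Martingale increments are orthogonal, so the first sum equals $\operatorname{Var}F+\operatorname{Var}G\le1/2$. Finally,
\[
X_j=\E[F(z)-F(z^{(j)})\mid z_1,\dots,z_j],
\]
so Jensen's inequality gives $\E X_j^4\le\E(F(z)-F(z^{(j)}))^4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Fix $h$, $p\in\Pe_d$ and $f\in\Pe_{2d}$, and apply Lemma~\ref{lem:product} to
\[
F(z)=A'(f+\xi_z),\qquad G(z)=B(f+p^2+1+\xi_z).
\]
We average each term over independent uniform $h$, $p$ and $f$.

\emph{The left side.} The map $z\mapsto\xi_z$ is linear and $f$ is uniform, so the average of $(\E F)(\E G)$ is $\langle A',UB\rangle$. Since $(\E F)^3(\E G)^2\ge(\E F\cdot\E G)^3$, Jensen's inequality shows that the left side has average at least $\langle A',UB\rangle^3$.

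\emph{The main term.} Put $g=f+\xi_z$ and $q=p+\sum_jw_j\one_j$. The buckets are disjoint, so
\[
q^2=p^2+\sum_j(2w_jp+w_j^2)\one_j=p^2+\xi_{z'}-\xi_z.
\]
Hence $F(z)G(z')=A'(g)B(g+q^2+1)$. For fixed $h,z,w$, the map $(f,p)\mapsto(g,q)$ is a bijection of $\Pe_{2d}\times\Pe_d$. So this term has average exactly $\langle A',TB\rangle$.

\emph{The error term.} The difference $\xi_{z^{(j)}}-\xi_z$ is supported in $H_j$, and $f+\xi_z$ is uniform for each fixed choice of the other variables. The buckets $H_j$ avoid $J$. So by~\eqref{eq:smooth}, the sum of fourth moments has average at most
\[
9\sigma^{-16}\sum_{x,y\notin J}I_xI_y\Pr[h(x)=h(y)]\le9\sigma^{-16}\big(\sigma^{25}k+\sigma^{30}k^2\big)\le18\sigma^8.
\]

Altogether, $\langle A',UB\rangle^3\le\langle A',TB\rangle+5\sigma+324\sigma^5\le\langle A',TB\rangle+6\sigma$.
\end{proof}

\begin{remark}
Two distinct coordinates of the step $a(p^2+1)$ agree with probability $5/9$, against $1/2$ for a uniform step in $K_3^{\otimes R}$. The two graphs therefore have different eigenvalues already at $\alpha=e_x-e_y$, namely $1/3$ and $1/4$. These eigenvalues are equated in \cite[Lemma 4.4]{DHSV}, so the transfer made there needs an additional argument at that point. The proof above never compares the two graphs.
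\end{remark}

\end{document}
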